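\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimality of regular polygons for the unconstrained Riesz polarization of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of placing $N$ unit charges anywhere in the plane so that the minimum of their Riesz $s$-potential over the unit circle is as large as possible. Hardin, Petrache and Saff conjectured that for $N\ge 3$ and $s>0$ the optimal configurations are regular polygons concentric with the circle. We prove this, with uniqueness up to rotation, for every $s>0$ when $N$ is sufficiently large, and for every $N\ge3$ when $s$ exceeds an absolute constant. In each half-line $s\ge s_1>0$, only a bounded set of pairs $(s,N)$ remains open. The proof spreads the charges apart until they are nearly equally spaced, and uses the remaining free length to build a test measure on the circle. Against this measure, irregular angles lose more potential than unequal radii can recover.
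\end{abstract}

\section{Introduction}\label{sec_intro}

Let $s>0$. A configuration $X=(x_1,\dots,x_N)\in\mathbb{C}^N$, with repetitions allowed, generates the potential
\begin{equation}
V[X](y)=\sum_{j=1}^N|y-x_j|^{-s}\,.
\end{equation}
Its \emph{polarization} on the unit circle is
\begin{equation}
P_s[X]=\min_{|y|=1}V[X](y)\,.
\end{equation}
We study the maximizers of $P_s$. The problem is called \emph{constrained} if the charges $x_j$ must lie on the unit circle, and \emph{unconstrained} if they may lie anywhere in the plane. The unconstrained problem is the Riesz analogue of finding the Chebyshev polynomial of a set, and as $s\to\infty$ it becomes a covering problem. See \cite[Chapter 14]{BHS} and \cite{HPS} for background.

\subsection{Known results and the conjecture}

The constrained problem was solved for $s=2$ by Ambrus \cite{Amb} (see also \cite{ABE}), for $s=4$ by Erd\'elyi and Saff \cite{ES}, and in general by Hardin, Kendall and Saff.

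\begin{theorem}[\cite{HKS}]\label{thm_HKS}
For every $s>0$ and $N\ge1$, equally spaced points maximize $P_s$ among $N$-point configurations on the unit circle.
\end{theorem}

Their proof uses that all charges generate translates of one function of the angle, and that this function is convex between its singularities. Farkas, Nagy and R\'ev\'esz \cite{FNR} extended the theory to translates of several fixed convex kernels. For Gaussian kernels, which are not convex, Faulhuber and Steinerberger \cite{FS} proved that equally spaced points are optimal when their number is large.

The unconstrained problem was introduced by Hardin, Petrache and Saff \cite{HPS}. For $N\le2$ they showed that all charges sit at the origin. For $N\ge3$, numerical evidence led them to the following statement.

\begin{conjecture}[{\cite[Section 2]{HPS}}]\label{conj}
For $s>0$ and $N\ge3$, the maximizers of $P_s$ in $\mathbb{C}^N$ are regular $N$-gons inscribed in a circle centered at the origin, of radius less than $1$.
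\end{conjecture}

In \cite{HPS} this is proved under the additional assumption that the optimal charges lie on one concentric circle whose radius satisfies an explicit condition. It is also observed there that, for fixed $N$, the maximizers approach a regular polygon as $s\to\infty$. We are not aware of an earlier proof of the conjecture for any pair $(s,N)$.

The difficulty is that each charge chooses its own radius. Charges at different radii generate different functions of the angle, and these are not convex near their peaks. Moreover, an irregular arrangement of the angles allows some charges to gain by changing their radii.

\subsection{The main results}

We first record the value of a regular polygon. Define
\begin{equation}
w_s(r)=\sum_{n=1}^N\big|r-e^{i(2n-1)\pi/N}\big|^{-s},\qquad r\ge0\,.
\end{equation}
The next lemma is known (see \cite{Sto,NR}), and we include the standard interpolation argument.

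\begin{lemma}\label{lem_polygon}
If $X$ is a regular $N$-gon on the circle $|x|=r$, where $0\le r\le1$, then $P_s[X]=w_s(r)$.
\end{lemma}

\begin{proof}
Let $r<1$. All derivatives of $g(u)=(1+r^2-2ru)^{-s/2}$ are nonnegative on $[-1,1]$. Let $T_N$ be the Chebyshev polynomial, and let $H$, of degree at most $N-1$, interpolate $g$ at the zeros of $1+T_N$, counted with multiplicity. Since $1+T_N\ge0$, the remainder formula gives $g\ge H$ on $[-1,1]$. The sum $\sum_jH(\cos(\theta-2\pi j/N))$ does not depend on $\theta$, and at $\theta=\pi/N$ it equals $w_s(r)$. This proves the lemma for $r<1$. The case $r=1$ follows by taking a limit.
\end{proof}

For a pair $(s,N)$, consider the following form of Conjecture \ref{conj}:
\begin{quote}
{\bf (R)}: The function $w_s$ has a unique maximizer $r_{s,N}$, which lies in $(0,1)$. Every $X\in\mathbb{C}^N$ satisfies $P_s[X]\le w_s(r_{s,N})$, with equality if and only if $X$ is a regular $N$-gon on the circle $|x|=r_{s,N}$.
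\end{quote}

\begin{theorem}\label{thm_main}
\begin{enumerate}
\item[\rm(i)] For every $s_1>0$ there exists $N_0$ such that {\bf (R)} holds for all $s\ge s_1$ and $N\ge N_0$.
\item[\rm(ii)] There exists an absolute constant $s_0$ such that {\bf (R)} holds for all $s\ge s_0$ and $N\ge3$.
\end{enumerate}
\end{theorem}

Part (i) covers the integrable range $s<1$, the Coulomb exponent $s=1$ and the hypersingular range $s>1$. It also determines the distance from the optimal charges to the circle, for which \cite{HPS} gives the lower bound $cN^{-2}$ when $s\ne1$.

\begin{corollary}\label{cor_radius}
Fix $s>0$. As $N\to\infty$,
\begin{equation}
1-r_{s,N}=(1+o(1))\frac{w_s(1)}{2w_{s+2}(1)}\,.
\end{equation}
This is of order $N^{-1-s}$ if $s<1$, of order $N^{-2}\log N$ if $s=1$, and of order $N^{-2}$ if $s>1$.
\end{corollary}

\begin{remark}
Theorem \ref{thm_main} does not prove Conjecture \ref{conj} for all pairs $(s,N)$. For each $s<s_0$ it leaves finitely many values of $N$ undecided, and our bound on their number is not uniform as $s\to0$. We have not computed $N_0$ or $s_0$.
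\end{remark}

\subsection{Sketch of proof}

The minimum of $V[X]$ is at most its average against any measure on the unit circle. We construct such a measure from the angles of $X$.

First we spread the angles apart until consecutive ones differ by at least $1-\epsilon$ times the mean spacing. For a convex kernel this raises the potential outside the clusters that were spread. The same principle, for two charges at a time, underlies \cite{HKS}. For subharmonic kernels it is the `microscopic diffusion' of Shu and Wang, which is applied to the continuous max-min problem in \cite{Shu}. We carry it out for all clusters at once, by a least squares projection of the kind used in isotonic regression \cite{BBBB}.

Next we center a rod of length $1-\epsilon$ at each new angle. In the middle of each gap we put a mass proportional to the length that the rods leave free. If all charges have the same radius, the integral of the potential over the free set is a constant minus a convex pair energy. This yields the sharp bound together with a coercive deficit (Proposition \ref{prop_angle}).

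Finally we let each charge choose its best radius against this measure, and show that the total gain is a small fraction of the deficit. This is the only step that needs $N$ or $s$ to be large.

\subsection{Organization of the paper}

Section \ref{sec_test} constructs the test measure and proves the estimate for a common kernel. Section \ref{sec_N} treats large $N$, with $s$ in a compact interval, and proves Corollary \ref{cor_radius}. Section \ref{sec_s} treats large $s$ and completes the proof of Theorem \ref{thm_main}.

Throughout, $N\ge3$ and
\begin{equation}
\Gamma(x)=\frac{x^2}{1+|x|}\,.
\end{equation}
This function is even and convex, and $\Gamma(x)\le\min\{x^2,|x|\}\le2\Gamma(x)$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The dependence of the positive constants $c,C$ is specified in each section.

\section{The test measure}\label{sec_test}

\subsection{Rescaling}

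Moving a charge with $|x_j|>1$ radially to the unit circle strictly increases $P_s$. So we only consider configurations in the closed unit disk. Put $a=2\pi/N$ and write
\begin{equation}
x_j=r_je^{ia\theta_j},\qquad 0\le r_j\le1,\qquad \theta_j\le\theta_{j+1},\qquad \theta_{j+N}=\theta_j+N\,.
\end{equation}
The circle is thus identified with $\mathbb{R}/N\mathbb{Z}$. We denote $\|t\|=\mathrm{dist}(t,N\mathbb{Z})$ and $t_n=n-\frac12$. Sums over $j$ or $k$ run over one period.

The rescaled kernel is
\begin{equation}
k_r(t)=a^s|r-e^{iat}|^{-s}=d^{-s},\qquad d^2=\xi^2+r\gamma(t)\,,
\end{equation}
where
\begin{equation}
\xi=\frac{1-r}{a},\qquad \gamma(t)=\frac{4}{a^2}\sin^2\frac{at}{2},\qquad \frac{4}{\pi^2}\|t\|^2\le\gamma(t)\le\|t\|^2\,.
\end{equation}
Using $(\gamma')^2=4\gamma\cos^2\frac{at}2$ and $\gamma''=2\cos at$, we obtain
\begin{equation}\label{kpp}
k_r''(t)=\frac s2d^{-s-4}\Big(2r^2\gamma\big(1+s\cos^2\tfrac{at}{2}\big)-2r\xi^2\cos at\Big)\,.
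\end{equation}
The rescaled value of the regular polygon is $v(r):=\sum_{n=1}^Nk_r(t_n)=a^sw_s(r)$.

\subsection{Spreading the angles}

Fix $0<\epsilon\le\frac16$. Let $(p_j)$ minimize $\sum_j(p_j-\theta_j)^2$ among all sequences with
\begin{equation}
p_{j+N}=p_j+N,\qquad \Delta_j:=p_{j+1}-p_j-1\ge-\epsilon\,.
\end{equation}
A \emph{block} is a maximal set of consecutive indices $\{\alpha,\dots,\beta\}$ with $\Delta_\alpha=\dots=\Delta_{\beta-1}=-\epsilon$. Singletons are allowed. Since $\sum_j\Delta_j=0$, a block has at most $N$ elements.

\begin{lemma}\label{lem_spread}
For each block $\{\alpha,\dots,\beta\}$ we have $\theta_\alpha,\dots,\theta_\beta\in[p_\alpha,p_\beta]$, and
\begin{equation}
\sum_{j=\alpha}^\beta f(\theta_j)\le\sum_{j=\alpha}^\beta f(p_j)
\end{equation}
for every convex function $f$ on $[p_\alpha,p_\beta]$. In particular, $\theta_j=p_j$ if $\{j\}$ is a block.
\end{lemma}

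\begin{proof}
For $\alpha\le i\le\beta$, we may shift $p_\alpha,\dots,p_i$ and their periodic copies slightly to the left without violating the constraints. Minimality gives $\sum_{j=\alpha}^i(p_j-\theta_j)\le0$. The whole block may also be shifted to the right, so equality holds for $i=\beta$. Both sequences are nondecreasing, so $(p_j)$ majorizes $(\theta_j)$ on the block. In particular $p_\alpha\le\theta_\alpha$ and $\theta_\beta\le p_\beta$. The inequality is Karamata's inequality for majorization \cite{HLP}.
\end{proof}

Define the \emph{test measure} on $\mathbb{R}/N\mathbb{Z}$ by
\begin{equation}
\nu=\sum_k\nu_k\delta_{y_k},\qquad y_k=\frac{p_k+p_{k+1}}2,\qquad \nu_k=1+\frac{\Delta_k}{\epsilon}\,.
\end{equation}
It is nonnegative and has mass $N$. Therefore
\begin{equation}\label{dual}
Na^sP_s[X]\le\sum_jY_j(r_j),\qquad\text{where}\quad Y_j(r):=\int k_r(y-\theta_j)\rd\nu(y)\,.
\end{equation}
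If all $\Delta_k$ vanish, then the $\theta_j$ are equally spaced and $Y_j=v$ for every $j$.

The measure $\nu$ does not charge the gaps inside a block, and each of its atoms is at distance at least $\frac{1-\epsilon}2>\frac14$ from every interval $[p_\alpha,p_\beta]$. By Lemma \ref{lem_spread}, if $f$ is even, $N$-periodic and convex on $[\frac14,N-\frac14]$, and $\mathcal J$ is a union of blocks, then
\begin{equation}\label{spread}
\sum_{j\in\mathcal J}\int f(y-\theta_j)\rd\nu(y)\le\sum_{j\in\mathcal J}\int f(y-p_j)\rd\nu(y)\,.
\end{equation}
Also, if $x$ is any of the points $\theta_j$ or $p_j$, then
\begin{equation}\label{growth}
\nu\{\|y-x\|<\tfrac14\}=0,\qquad \nu\{\|y-x\|\le\ell\}\le\frac{4\ell}{\epsilon}\quad(\ell>0)\,.
\end{equation}
Indeed, $x$ is not interior to a charged gap. So if the midpoint of such a gap is within $\ell$ of $x$, the whole gap is within $2\ell$ of $x$. Its mass is at most its length divided by $\epsilon$.

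We will measure irregularity by
\begin{equation}
E_{k,n}=p_{k+n}-p_k-n=\Delta_k+\dots+\Delta_{k+n-1},\qquad 0\le n\le N\,.
\end{equation}
Note that $E_{k,0}=E_{k,N}=0$ and $\sum_kE_{k,n}=0$.

\subsection{The estimate for a common kernel}

\begin{proposition}\label{prop_angle}
Let $\phi$ be even and $N$-periodic, and assume it is $C^4$ and convex on $[\frac14,N-\frac14]$. Put $b=\frac{1-\epsilon}2$ and $\psi(x)=\int_{x-b}^{x+b}\phi$. Define
\begin{equation}
B=\sum_k\sum_{n=1}^{N-1}\Big(\psi(n+E_{k,n})-\psi(n)-\psi'(n)E_{k,n}\Big)\,,
\end{equation}
in which every term is nonnegative, and let $M=\sum_{n=1}^NM_n$, where
\begin{equation}
M_n=\sup_{\|x\|\ge(1-3\epsilon)\|t_n\|}\Big(|\phi''(x)|+\|t_n\|\,|\phi'''(x)|+\|t_n\|^2|\phi''''(x)|\Big)\,.
\end{equation}
Then, with an absolute constant $C_0$,
\begin{equation}\label{angle}
\sum_j\int\phi(y-p_j)\rd\nu(y)\le N\sum_{n=1}^N\phi(t_n)-\frac B\epsilon+C_0M\sum_k\Gamma(\Delta_k)\,.
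\end{equation}
\end{proposition}

\begin{proof}
All constants in this proof are absolute. The numbers $n+E_{k,n}$, $1\le n\le N-1$, lie in $[1-\epsilon,N-1+\epsilon]$, where $\psi$ is convex. So the terms of $B$ are nonnegative.

{\bf STEP 1}: An exact identity.

Let $U(y)=\sum_j\phi(y-p_j)$. Removing the rods $(p_j-b,p_j+b)$ from the circle leaves intervals $I_k$, with centers $y_k$ and lengths $u_k=\epsilon+\Delta_k=\epsilon\nu_k$. For each $j$,
\begin{equation}
\sum_k\int_{I_k}\phi(y-p_j)\rd y=\int_b^{N-b}\phi-\sum_{n=1}^{N-1}\psi(p_{j+n}-p_j)\,.
\end{equation}
Summing over $j$ and using $\sum_jE_{j,n}=0$ gives
\begin{equation}
\sum_k\int_{I_k}U=N\int_b^{N-b}\phi-N\sum_{n=1}^{N-1}\psi(n)-B\,.
\end{equation}
On the other hand, with $R_{k,n}=p_{k+n}-y_k$,
\begin{equation}
\int_{I_k}U=u_kU(y_k)+\sum_{n=1}^NJ(u_k,R_{k,n}),\quad J(u,R):=\int_{-u/2}^{u/2}\big(\phi(R+t)-\phi(R)\big)\rd t\,.
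\end{equation}
By convexity, $J(u_k,R_{k,n})\ge0$. We subtract the same identities for the sequence $p_k=k$ and obtain
\begin{equation}\label{identity}
\epsilon\Big(\int U\rd\nu-N\sum_{n=1}^N\phi(t_n)\Big)=-B-\sum_k\sum_{n=1}^N\big(J(u_k,R_{k,n})-J(\epsilon,t_n)\big)\,.
\end{equation}

{\bf STEP 2}: The midpoint errors.

Fix $n$, and write $\tau=\|t_n\|$ and $D_k=R_{k,n}-t_n$. Then
\begin{equation}\label{Dk}
D_k=\tfrac12\Delta_k+\Delta_{k+1}+\dots+\Delta_{k+n-1}=-\big(\tfrac12\Delta_k+\Delta_{k+n}+\dots+\Delta_{k+N-1}\big)\,.
\end{equation}
The two expressions have total weights $t_n$ and $N-t_n$. Thus $D_k/\tau$ is, up to sign, an average of the $\Delta_{k+i}$, with weights independent of $k$. By Jensen's inequality,
\begin{equation}\label{jensen}
\sum_kD_k=0,\qquad\sum_k\Gamma(D_k/\tau)\le\sum_k\Gamma(\Delta_k)\,.
\end{equation}
It also follows from \eqref{Dk} that $\|R\|\ge(1-\epsilon)\tau$ for all $R$ between $t_n$ and $R_{k,n}$. For such $R$ and $0\le u\le2\epsilon$, the integrand in $J$ only involves points of norm at least $(1-3\epsilon)\tau$. Hence
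\begin{equation}\label{Jder}
|\partial_u^i\partial_R^lJ(u,R)|\lesssim M_n\epsilon^{3-i}\tau^{-l},\qquad i+l\le2\,.
\end{equation}
We claim that
\begin{equation}\label{Jclaim}
\begin{split}
J(u_k,R_{k,n})\ge{}&J(\epsilon,t_n)+\partial_uJ(\epsilon,t_n)\Delta_k+\partial_RJ(\epsilon,t_n)D_k\\
&-C\epsilon M_n\big(\Gamma(\Delta_k)+\Gamma(D_k/\tau)\big)\,.
\end{split}
\end{equation}
If $|\Delta_k|\le\epsilon$ and $|D_k|\le\tau$, this is Taylor's formula with \eqref{Jder}. Otherwise
\begin{equation}
\epsilon^2+\epsilon|\Delta_k|+\epsilon^2|D_k|/\tau\lesssim\Gamma(\Delta_k)+\Gamma(D_k/\tau)\,.
\end{equation}
In that case \eqref{Jder} shows that the right side of \eqref{Jclaim} is nonpositive for large $C$, while the left side is nonnegative. This proves the claim.

When \eqref{Jclaim} is summed over $k$, the linear terms vanish. Now \eqref{angle} follows from \eqref{jensen} and \eqref{identity}.
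\end{proof}

\section{The case of many charges}\label{sec_N}

In this section we prove the following.

\begin{proposition}\label{prop_N}
Let $0<s_1<1<s_2$. For all sufficiently large $N$, {\bf (R)} holds for every $s\in[s_1,s_2]$.
\end{proposition}

It suffices to argue along a sequence $N\to\infty$, with exponents $s=s(N)\in[s_1,s_2]$ converging to some $s_\infty$, and with configurations $X=X(N)$ satisfying
\begin{equation}\label{compet}
P_s[X]\ge w_s(1)\,.
\end{equation}
All statements below are for sufficiently large $N$ in the sequence, and constants depend only on $s_1,s_2$. We regard $Y_j$ and $v$ as functions of the rescaled depth $\xi\in[0,1/a]$, and write $\xi_j=(1-r_j)/a$. Denote
\begin{equation}
\Lambda(L)=\sum_{1\le n\le L}n^{-s},\qquad\eta=\frac{\Lambda(N)}N\to0\,,
\end{equation}
and
\begin{equation}
q_j=\sum_{n=1}^{N-1}\|n\|^{-s}\,\Gamma\Big(\frac{E_{j,n}}{\|n\|}\Big),\qquad Q=\sum_jq_j\,.
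\end{equation}

\subsection{The loss from irregular angles}

Differentiating in $\xi$, with $r=1-a\xi$, gives
\begin{equation}\label{kxi}
\partial_\xi k_r=\frac s2d^{-s-2}(a\gamma-2\xi),\quad\partial_\xi^2k_r=-sd^{-s-2}+\frac{s(s+2)}4d^{-s-4}(a\gamma-2\xi)^2\,.
\end{equation}
By \eqref{kpp} and \eqref{kxi}, we can fix a small constant $\xi_0\in(0,1)$ such that, for $0\le\xi\le\xi_0$ and $\|t\|\ge\frac14$,
\begin{equation}\label{kbounds}
\begin{gathered}
k_r''(t)\asymp\|t\|^{-s-2},\qquad|k_r^{(l)}(t)|\lesssim\|t\|^{-s-l}\quad(l\le4)\,,\\
\partial_\xi^2k_r(t)\le-c\|t\|^{-s-2}+CN^{-2}\|t\|^{-s}\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_loss}
There is a choice of $\epsilon$, depending only on $s_1,s_2$, such that
\begin{equation}
\sum_jY_j(\xi)\le Nv(\xi)-cQ,\qquad0\le\xi\le\xi_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{spread} and Proposition \ref{prop_angle} to $\phi=k_r$. By \eqref{kbounds}, $M\lesssim1$. Also, $\psi''(x)\gtrsim\|n\|^{-s-2}$ whenever $x\in[1-\epsilon,N-1+\epsilon]$ and $|x-n|\le\|n\|$. So the $(k,n)$ term of $B$ is at least
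\begin{equation}
c\|n\|^{-s-2}|E_{k,n}|\min\{|E_{k,n}|,\|n\|\}\,,
\end{equation}
and $B\gtrsim Q$. These constants do not depend on $\epsilon$. Since $\sum_k\Gamma(\Delta_k)\le Q$, the lemma follows by taking $\epsilon$ small.
\end{proof}

We fix this $\epsilon$ for the rest of the section. Then \eqref{growth} gives
\begin{equation}\label{moments}
\int\|y-\theta_j\|^{-s}\rd\nu\lesssim\Lambda(N),\qquad\int\|y-\theta_j\|^{-s-2}\rd\nu\lesssim1\,.
\end{equation}
We will also use
\begin{equation}\label{weight}
k_r\le\big(1+C(1-r)\big)k_1,\qquad0\le r\le1\,.
\end{equation}
For $r\ge\frac12$ this follows from $k_r\le r^{-s/2}k_1$, and for $r<\frac12$ from $k_r\le(2a)^s\le4^sk_1$.

\subsection{Deep charges}

When $s_\infty<1$, charges at a fixed distance from the circle need a separate argument. This is the only place where \eqref{compet} is used.

\begin{lemma}\label{lem_macro}
Assume $s_\infty<1$ and fix $\lambda>0$. Then $Y_j(\xi)\le Y_j(0)-1$ for all $j$ and all $\xi$ with $\lambda\le a\xi\le1$.
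\end{lemma}

\begin{proof}
For $l\ge0$, the $l$-th Fourier coefficient of $\theta\mapsto|r-e^{i\theta}|^{-s}$ is
\begin{equation}
f_l(r)=\sum_{m\ge0}c_mc_{m+l}r^{2m+l},\qquad c_m=\frac{(s/2)_m}{m!}\,.
\end{equation}
For $s$ near $s_\infty$, it is jointly continuous in $s$ and $r\in[0,1]$, strictly increasing in $r$, and positive at $r=1$.

By Fatou's lemma, $w_s(1)\ge N(f_0(1)-o(1))$. By \eqref{compet}, the function $V[X]-w_s(1)$ is nonnegative on the circle, and its mean is $\sum_jf_0(r_j)-w_s(1)$. Since $f_0(r_j)\le f_0(1)$, this mean is $o(N)$, and $\sum_j(f_0(1)-f_0(r_j))=o(N)$. Thus all but $o(N)$ of the radii are $1-o(1)$. The Fourier coefficients of a nonnegative function are bounded by its mean, so
\begin{equation}
\sum_jf_l(r_j)e^{-ila\theta_j}=o(N),\quad\text{and hence}\quad\sum_je^{-ila\theta_j}=o(N)\qquad(l\ge1)\,.
\end{equation}
By Weyl's criterion, $\theta_{j+n}-\theta_j=n+o(N)$ uniformly in $j$ and $0\le n\le N$.

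A block satisfies $\theta_\beta-\theta_\alpha\le(1-\epsilon)(\beta-\alpha)$, so it has $o(N)$ elements. Consequently $p_j-\theta_j=o(N)$ and $E_{j,n}=o(N)$ uniformly. Since $\nu_j+\dots+\nu_{j+n-1}=n+E_{j,n}/\epsilon$, the measure $\nu/N$, viewed on the unit circle, converges weakly to the uniform probability measure. Therefore, uniformly in $j$ and $r=1-a\xi\le1-\lambda$,
\begin{equation}
Y_j(\xi)=Na^s\big(f_0(r)+o(1)\big),\qquad Y_j(0)\ge Na^s\big(f_0(1)-o(1)\big)\,.
\end{equation}
The lemma follows because $Na^s\to\infty$.
\end{proof}

\begin{lemma}\label{lem_deep}
Fix a sufficiently small $\omega>0$. Then
\begin{equation}
Y_j(\xi)\le Y_j(0)-\omega+C\omega q_j\qquad\text{for all $j$ and }\xi_0\le\xi\le1/a\,,
\end{equation}
where $C$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
Put $L=\max\{2,\xi/2\}$, so that $L\le N/2$. Write $\tau=\|y-\theta_j\|$ and $A=\int_{\tau\le L}\tau^{-s}\rd\nu$.

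{\bf STEP 1}: We show that
\begin{equation}\label{mass}
\Lambda(L/2)\le C_1(A+q_j)\,.
\end{equation}
Suppose $\theta_j\ge p_j$, and let $1\le n\le L/2$. If $|E_{j,n}|\le\epsilon n/2$, then $y_j,\dots,y_{j+n-1}$ carry total mass at least $n/2$. Those with positive mass lie to the right of the block of $j$, hence in $[\theta_j,\theta_j+2n]$. Otherwise $\Gamma(E_{j,n}/n)\ge\Gamma(\epsilon/2)$. In both cases
\begin{equation}
n^{-s}\lesssim n^{-s-1}\nu\{\tau\le2n\}+n^{-s}\Gamma(E_{j,n}/n)\,.
\end{equation}
Summing over $n$ gives \eqref{mass}. If $\theta_j\le p_j$, we argue to the left instead, using $E_{j,N-n}=-E_{j-n,n}$.

{\bf STEP 2}: We compare $k_r$ with $k_1$.

For $\tau\le L$ we have $a\gamma\le aL^2\le\xi/2$, because $a\xi\le1$ and $N$ is large. So
\begin{equation}
d^2=\gamma+\xi(\xi-a\gamma)\ge\gamma+\tfrac12\xi^2\ge(1+c)\gamma\,,
\end{equation}
and $k_r\le k_1-c\tau^{-s}$ there. For $\tau>L$ we use \eqref{weight}, \eqref{growth} and a dyadic decomposition. This gives
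\begin{equation}\label{gainloss}
Y_j(\xi)-Y_j(0)\le C\frac LN\int_{\tau>L}\tau^{-s}\rd\nu-cA\le C\Big(\frac LN\Big)^{s_1}L^{1-s}-cA\,.
\end{equation}
Note that $\Lambda(L/2)\gtrsim L^{1-s}$. So there is $\lambda>0$, depending on $\omega$, such that the positive term in \eqref{gainloss} is at most $\omega\Lambda(L/2)$ whenever $a\xi\le\lambda$.

If $a\xi\ge\lambda$ and $s_\infty\ge1$, the same bound holds. Indeed, then $L\to\infty$, and
\begin{equation}
\liminf L^{s-1}\Lambda(L/2)\ge\int_0^{1/2}x^{-s_\infty}\rd x=\infty\,.
\end{equation}
If $a\xi\ge\lambda$ and $s_\infty<1$, the conclusion is already given by Lemma \ref{lem_macro}.

It remains to use \eqref{mass} and $\Lambda(L/2)\ge1$:
\begin{equation}
Y_j(\xi)-Y_j(0)\le\omega\Lambda(L/2)-cA\le2C_1\omega(A+q_j)-\omega-cA\,.
\end{equation}
This proves the lemma when $2C_1\omega\le c$.
\end{proof}

\subsection{Shallow charges}

For $0\le\xi\le\xi_0$ we have
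\begin{equation}\label{shallow}
-C\xi^2\le Y_j(\xi)-Y_j(0)\le C\eta,\qquad|Y_j'(\xi)|\lesssim\eta+\xi\,.
\end{equation}
These follow from \eqref{moments}, together with $k_r\ge(\xi^2+\gamma)^{-s/2}$, \eqref{weight} and \eqref{kxi}.

Call $j$ \emph{regular} if $q_j<\Gamma(\epsilon/2)$. The terms $n=1$ and $n=N-1$ of $q_j$ then show that $|\Delta_j|,|\Delta_{j-1}|<\epsilon/2$. So $\theta_j=p_j$, and $\nu$ has mass at least $1$ within distance $1$ of $\theta_j$. By \eqref{kbounds} and \eqref{moments},
\begin{equation}\label{concave}
Y_j''\le-c\quad\text{on }[0,\xi_0],\qquad\text{for regular }j\,.
\end{equation}

The regular polygon on the unit circle satisfies \eqref{compet}, and has $q_j=0$ and $Y_j=v$. So Lemma \ref{lem_deep}, \eqref{shallow} and \eqref{concave} apply to $v$. Also $v'(0)>0$ by \eqref{kxi}. Hence $v$ has a unique maximizer $\xi_*$, and
\begin{equation}\label{xistar}
0<\xi_*\lesssim\eta,\qquad v'(\xi_*)=0\,.
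\end{equation}
Since $w_s$ is strictly decreasing for $r\ge1$, this proves the first assertion of {\bf (R)}, with $r_{s,N}=1-a\xi_*$.

\begin{lemma}\label{lem_force}
If $j$ is regular, then $Y_j'(\xi_*)^2\lesssim\eta q_j$.
\end{lemma}

\begin{proof}
Write $E_n=E_{j,n}$, and let $\chi=\partial_\xi k_r$ at $\xi=\xi_*$. By \eqref{kxi} and \eqref{xistar}, $\chi=\chi_1+\chi_2$, where for $\|t\|\ge\frac14$
\begin{equation}
|\chi_1'|\lesssim N^{-1}\|t\|^{-s-1},\qquad|\chi_2|+\|t\|\,|\chi_2'|\lesssim\eta\|t\|^{-s-2}\,.
\end{equation}
Relative to $\theta_j=p_j$, the atoms of $\nu$ have positions and masses
\begin{equation}
z_n=t_n+\frac{E_{n-1}+E_n}2,\qquad1+\frac{E_n-E_{n-1}}\epsilon,\qquad1\le n\le N\,.
\end{equation}
Since $\sum_n\chi(t_n)=v'(\xi_*)=0$, summation by parts gives
\begin{equation}
Y_j'(\xi_*)=\sum_{n=1}^N\big(\chi(z_n)-\chi(t_n)\big)+\frac1\epsilon\sum_{n=1}^{N-1}E_n\big(\chi(z_n)-\chi(z_{n+1})\big)\,.
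\end{equation}
We have $z_n\ge(1-\epsilon)t_n$ and $N-z_n\ge(1-\epsilon)(N-t_n)$. So for $1\le n\le N-1$, every point in the convex hull of $t_n,t_{n+1},z_n,z_{n+1}$ has norm at least $c\|n\|$. Also $z_{n+1}-z_n=1+\frac12(E_{n+1}-E_{n-1})$.

We use the derivative bounds in the first sum. In the second sum we use the derivative bound for $\chi_1$ and the size bound for $\chi_2$. The result is
\begin{equation}
|Y_j'(\xi_*)|\lesssim\sum_{n=1}^{N-1}\Big(\frac{\eta|E_n|}{\|n\|^{s+2}}+\frac{|E_n|+E_n^2}{N\|n\|^{s+1}}\Big)\,.
\end{equation}
Put $\Gamma_n=\Gamma(E_n/\|n\|)$. From the definition of $\Gamma$ and $|E_n|\le N$,
\begin{equation}
|E_n|\le\|n\|\big(\sqrt{\Gamma_n}+\Gamma_n\big),\qquad E_n^2\le2N\|n\|\,\Gamma_n\,.
\end{equation}
The Cauchy--Schwarz inequality now gives $|Y_j'(\xi_*)|\lesssim\eta\sqrt{q_j}+q_j$. This proves the lemma if $q_j\le\eta$. If $q_j>\eta$, we use instead $|Y_j'(\xi_*)|\lesssim\eta$, from \eqref{shallow} and \eqref{xistar}.
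\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_N}]
Suppose $P_s[X]\ge w_s(r_{s,N})$, so that \eqref{compet} holds. We estimate the radial gain $G_j=Y_j(\xi_j)-Y_j(\xi_*)$ in three cases.
\begin{itemize}
\item If $\xi_j\ge\xi_0$, then Lemma \ref{lem_deep}, \eqref{shallow} and \eqref{xistar} give
$G_j\le-\omega+C\omega q_j+C\eta^2\le C\omega q_j$.
\item If $\xi_j<\xi_0$ and $j$ is not regular, then $G_j\le C\eta\le C'\eta q_j$ by \eqref{shallow}.
\item If $\xi_j<\xi_0$ and $j$ is regular, then $G_j\le CY_j'(\xi_*)^2\le C'\eta q_j$ by \eqref{concave} and Lemma \ref{lem_force}.
\end{itemize}
Combining these with \eqref{dual} and Lemma \ref{lem_loss}, we obtain
\begin{equation}
Nv(\xi_*)\le Na^sP_s[X]\le Nv(\xi_*)-(c-C\omega-C\eta)Q\,.
\end{equation}
Choosing $\omega$ small and then $N$ large, we conclude that $Q=0$. Thus the angles are equally spaced and $Y_j=v$ for all $j$. Now \eqref{dual} gives $\sum_jv(\xi_j)\ge Nv(\xi_*)$, so every $\xi_j$ equals $\xi_*$. Conversely, the regular polygon of radius $r_{s,N}$ attains the value $w_s(r_{s,N})$ by Lemma \ref{lem_polygon}.
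\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_radius}]
By \eqref{kxi}, the equation $v'(\xi_*)=0$ reads
\begin{equation}
2\xi_*\sum_nd(t_n)^{-s-2}=a\sum_n\gamma(t_n)\,d(t_n)^{-s-2}\,.
\end{equation}
Since $\xi_*\to0$, we have $d(t_n)^2/\gamma(t_n)\to1$ uniformly in $n$. Also $\sum_n\gamma(t_n)^{-s/2}=a^sw_s(1)$. This gives the formula for $1-r_{s,N}=a\xi_*$. Its order is $N^{-2}\Lambda(N)$.
\end{proof}

\section{The case of large exponents}\label{sec_s}

In this section all constants are absolute, $s$ is sufficiently large, $N\ge3$ is arbitrary, and
\begin{equation}
\epsilon=s^{-5}\,.
\end{equation}
The letter $\kappa$ denotes a quantity of the form $C\vartheta^s$ with $\vartheta<1$. It may change from line to line, and in particular it absorbs powers of $s$. We regard $Y_j$ and $v$ as functions of
\begin{equation}
\zeta=\frac{r-\cos(a/2)}{a},\qquad r\ge0\,.
\end{equation}

\subsection{The envelope of the kernels}

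The distance from $e^{iat}$ to the ray $[0,\infty)$, divided by $a$, is
\begin{equation}
h(t)=\frac1a\sin\big(\min\{a\|t\|,\pi/2\}\big)\,.
\end{equation}
Hence $k_r\le F:=h^{-s}$ for all $r\ge0$. Since $h$ is concave on $(0,N)$, $F$ is convex there. Put $K=F(\frac12)$. We need three elementary estimates, which are uniform in $N$ because $a\le2\pi/3$.

First, for $\frac14\le t\le\frac35$ we have $at\le2\pi/5$, and
\begin{equation}\label{near}
k_r(t)=F(t)\Big(1+\frac{(\zeta-\zeta(t))^2}{h(t)^2}\Big)^{-s/2},\qquad\zeta(t):=\frac{\cos at-\cos(a/2)}a\,.
\end{equation}
On this interval $|\zeta(t)|\le|t-\frac12|$, $h\asymp1$ and $(\log h)'\asymp1$. Also $h(\frac12)>0.41$.

Second, $h(\frac35)/h(\frac12)\ge\sin\frac{2\pi}5/\sin\frac\pi3>1$ and $h(t)\ge\|t\|/\pi$. Therefore
\begin{equation}\label{far}
F(t)\le\kappa K\|t\|^{-5}\quad\text{for }\|t\|\ge\tfrac35,\qquad F(t)\lesssim K\quad\text{for }\|t\|\ge\tfrac{1-3\epsilon}2\,.
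\end{equation}

Third, let $\|t\|\ge\frac14$ and $0\le r\le2$. Then $d\gtrsim1$, the first derivatives of $d^2$ in $(t,\zeta)$ are $O(d)$, and its derivatives of orders two to four are bounded. So
\begin{equation}\label{ders}
|\partial_t^i\partial_\zeta^lk_r(t)|\lesssim s^{i+l}F(t),\qquad i+l\le4\,.
\end{equation}

In this section we call $j$ \emph{regular} if $|\Delta_{j-1}|,|\Delta_j|\le\epsilon/2$. Then $\theta_j=p_j$. The set $\mathcal J$ of the other indices is a union of blocks.

\begin{lemma}\label{lem_conc}
Let $\zeta_0=1/(5\sqrt s)$. If $j$ is regular, then
\begin{equation}
Y_j''\le-csK\quad\text{for }|\zeta|\le\zeta_0,\qquad Y_j(\zeta)\le Y_j(0)-cK\quad\text{for }|\zeta|\ge\zeta_0\,.
\end{equation}
The function $v$ has a unique maximizer $\zeta_*$, and $|\zeta_*|\le\kappa$, $v'(\zeta_*)=0$.
\end{lemma}

\begin{proof}
The two atoms adjacent to $p_j$ have masses in $[\frac12,\frac32]$ and lie at distances $t=\frac12+O(\epsilon)$, where $F(t)\asymp K$. All other atoms are at distance at least $\frac32(1-\epsilon)$. By \eqref{growth} and \eqref{far}, they contribute at most $\kappa K$ to $Y_j$. By \eqref{ders}, the same holds for the first two derivatives when $|\zeta|\le\zeta_0$.

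For the two adjacent atoms we use \eqref{near}, with $x=(\zeta-\zeta(t))/h(t)$. If $|\zeta|\le\zeta_0$, then $x^2\le1/(4s)$, and
\begin{equation}
\frac{\mathrm d^2}{\mathrm dx^2}(1+x^2)^{-s/2}=-s(1+x^2)^{-s/2-2}\big(1-(s+1)x^2\big)\le-cs\,.
\end{equation}
If $|\zeta|\ge\zeta_0$, then $x^2\ge c/s$, so $k_r(t)\le(1-c')F(t)$. At $\zeta=0$ we have $k_r(t)\ge(1-Cs\epsilon^2)F(t)$. This proves the two inequalities.

They apply in particular to $v$. For $v$ the adjacent atoms are at distance exactly $\frac12$ and contribute nothing to $v'(0)$. So $|v'(0)|\le\kappa K$, and the last assertion follows.
\end{proof}

Let $r_*=\cos(a/2)+a\zeta_*$, so that $r_*\ge\frac13$. Since $w_s$ is strictly decreasing for $r\ge\cos(a/2)$, we also have $r_*<1$. This proves the first assertion of {\bf (R)}. From now on, put
\begin{equation}
\phi=k_{r_*},\qquad Q=\sum_k\frac{\Gamma(s\Delta_k)}s\,.
\end{equation}
By convexity of $\Gamma$, we have $\sum_k\Gamma(\Delta_k)\le Q$.

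\subsection{The loss and the gain}

\begin{lemma}\label{lem_loss2}
We have $\displaystyle\sum_j\int\phi(y-p_j)\rd\nu\le Nv(\zeta_*)-cs^5KQ$.
\end{lemma}

\begin{proof}
Consider \eqref{kpp} with $r=r_*$ and $\|t\|\ge\frac14$, where $\xi\lesssim1\lesssim\gamma$. If $\cos at\le0$, the bracket is positive. Otherwise $\cos^2\frac{at}2\ge\frac12$, and the bracket is at least $cs$. So $\phi$ is convex on $[\frac14,N-\frac14]$. By \eqref{near}, we also get $\phi''\gtrsim s^2K$ for $|t-\frac12|\le\frac1s$.

For $1-\epsilon\le x\le1+\frac1{2s}$, the interval $[x-b,x+b]$ contains $[\frac12+\frac3{4s},\frac12+\frac1s]$. Hence $\psi''(x)\gtrsim sK$. Keeping only the terms $n=1$ of $B$ gives
\begin{equation}
B\gtrsim K\sum_k\min\{s\Delta_k^2,|\Delta_k|\}\ge KQ\,.
\end{equation}
By \eqref{far} and \eqref{ders}, $M\lesssim s^4K$. Since $1/\epsilon=s^5$, Proposition \ref{prop_angle} gives the result.
\end{proof}

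\begin{lemma}\label{lem_gain2}
We have $\displaystyle\sum_jY_j(\zeta_j)\le\sum_j\int\phi(y-p_j)\rd\nu+Cs^4KQ$, where $\zeta_j$ corresponds to the radius $r_j$.
\end{lemma}

\begin{proof}
{\bf STEP 1}: Indices in $\mathcal J$.

By $k_{r_j}\le F$ and \eqref{spread},
\begin{equation}
\sum_{j\in\mathcal J}Y_j(\zeta_j)\le\sum_{j\in\mathcal J}\int F(y-p_j)\rd\nu\,.
\end{equation}
So we need to bound $\int(F-\phi)(y-p_j)\rd\nu$. The atoms at distance at least $\frac35$ from $p_j$ contribute at most $\kappa K$. Any other atom is $y_k$ with $k\in\{j-1,j\}$, and its distance is $t=\frac12(1+\Delta_k)$. By \eqref{near},
\begin{equation}
(F-\phi)(t)\lesssim sK(\zeta_*^2+\Delta_k^2)e^{-cs|\Delta_k|}\,.
\end{equation}
Since $\nu_k\le s^4(1+s|\Delta_k|)$, this gives
\begin{equation}
\nu_k(F-\phi)(t)\lesssim\kappa K+s^4K\frac{\Gamma(s\Delta_k)}s\,.
\end{equation}
Each $j\in\mathcal J$ has an adjacent gap with $|\Delta_k|>\epsilon/2$, so $\#\mathcal J\lesssim Q/(s\epsilon^2)$. Therefore
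\begin{equation}
\sum_{j\in\mathcal J}\int(F-\phi)(y-p_j)\rd\nu\lesssim s^4KQ\,.
\end{equation}

{\bf STEP 2}: Regular indices.

Here $\int\phi(y-p_j)\rd\nu=Y_j(\zeta_*)$, and $|Y_j(\zeta_*)-Y_j(0)|\le\kappa K$. So Lemma \ref{lem_conc} gives
\begin{equation}\label{gain2}
Y_j(\zeta_j)-Y_j(\zeta_*)\le\frac{C\,Y_j'(\zeta_*)^2}{sK}\,.
\end{equation}
Let $\chi=\partial_\zeta k_r$ at $\zeta=\zeta_*$, and $z_n=y_{j+n-1}-p_j$. Since $v'(\zeta_*)=0$,
\begin{equation}
Y_j'(\zeta_*)=\sum_{n=1}^N\big(\nu_{j+n-1}\chi(z_n)-\chi(t_n)\big)\,.
\end{equation}
By \eqref{near} and $|\zeta_*|\le\kappa$, we have $|\chi(\frac12)|\le\kappa K$. Together with \eqref{ders}, this shows that the terms $n=1$ and $n=N$ are $O\big(s^2K(|\Delta_j|+|\Delta_{j-1}|)\big)$.

The sum of the other terms is at most $\kappa K$ in absolute value, by \eqref{growth}, \eqref{far} and \eqref{ders}. It is also at most
\begin{equation}
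\kappa K\sum_{n=2}^{N-1}\|t_n\|^{-5}\big(|\Delta_{j+n-1}|+|z_n-t_n|\big)\,.
\end{equation}
As in \eqref{Dk}, $|z_n-t_n|/\|t_n\|$ is bounded by an average of the $|\Delta_{j+i}|$. So these terms total at most $\kappa K\min\{1,A_j\}$, where $A_j=\sum_i\lambda_i|\Delta_{j+i}|$ with probability weights $\lambda_i$ independent of $j$. By Jensen's inequality,
\begin{equation}
\sum_j\min\{1,A_j\}^2\le2\sum_j\Gamma(A_j)\le2\sum_k\Gamma(\Delta_k)\le2Q\,.
\end{equation}
Finally, $\Delta_k^2\le2\Gamma(s\Delta_k)/s^2$ when $|\Delta_k|\le\epsilon/2$. Hence the sum of \eqref{gain2} over the regular indices is at most $Cs^2KQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose $P_s[X]\ge w_s(r_*)$. By \eqref{dual} and Lemmas \ref{lem_loss2} and \ref{lem_gain2},
\begin{equation}
Nv(\zeta_*)\le Na^sP_s[X]\le Nv(\zeta_*)-(cs^5-Cs^4)KQ\,.
\end{equation}
If $s$ exceeds an absolute constant $s_0>1$, this forces $Q=0$. Then the angles are equally spaced and $Y_j=v$ for all $j$. By \eqref{dual} and the uniqueness of $\zeta_*$, every $r_j$ equals $r_*$. Together with Lemma \ref{lem_polygon}, this proves (ii).

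For (i) we may assume $s_1<1$. Apply Proposition \ref{prop_N} on $[s_1,s_0]$, and apply (ii) for $s\ge s_0$.
\end{proof}

\begin{thebibliography}{BBBB72}

\bibitem[Amb09]{Amb} G. Ambrus. \emph{Analytic and Probabilistic Problems in Discrete Geometry}. PhD thesis, University College London, 2009. arXiv:1907.05379.

\bibitem[ABE13]{ABE} G. Ambrus, K. M. Ball and T. Erd\'elyi. Chebyshev constants for the unit circle. \emph{Bull. Lond. Math. Soc.} 45 (2013), 236--248.

\bibitem[BBBB72]{BBBB} R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk. \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem[BHS19]{BHS} S. V. Borodachov, D. P. Hardin and E. B. Saff. \emph{Discrete Energy on Rectifiable Sets}. Springer, 2019.

\bibitem[ES13]{ES} T. Erd\'elyi and E. B. Saff. Riesz polarization inequalities in higher dimensions. \emph{J. Approx. Theory} 171 (2013), 128--147.

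\bibitem[FNR18]{FNR} B. Farkas, B. Nagy and Sz. Gy. R\'ev\'esz. A minimax problem for sums of translates on the torus. \emph{Trans. London Math. Soc.} 5 (2018), 1--46.

\bibitem[FS23]{FS} M. Faulhuber and S. Steinerberger. Maximal polarization for periodic configurations on the real line. arXiv:2305.01532.

\bibitem[HKS13]{HKS} D. P. Hardin, A. P. Kendall and E. B. Saff. Polarization optimality of equally spaced points on the circle for discrete potentials. \emph{Discrete Comput. Geom.} 50 (2013), 236--243.

\bibitem[HPS22]{HPS} D. P. Hardin, M. Petrache and E. B. Saff. Unconstrained polarization (Chebyshev) problems: basic properties and Riesz kernel asymptotics. \emph{Potential Anal.} 56 (2022), 21--64. arXiv:1902.08497.

\bibitem[HLP52]{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}, second edition. Cambridge University Press, 1952.

\bibitem[NR11]{NR} N. Nikolov and R. Rafailov. On the sum of powered distances to certain sets of points on the circle. \emph{Pacific J. Math.} 253 (2011), 157--168.

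\bibitem[Shu25]{Shu} R. Shu. Existence of minimizers for interaction energies with external potentials. arXiv preprint, 2025.

\bibitem[Sto75]{Sto} K. B. Stolarsky. The sum of the distances to certain pointsets on the unit circle. \emph{Pacific J. Math.} 59 (1975), 241--251.

\end{thebibliography}

\end{document}
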